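# Exact fidelity of the two-Fermi-sea state in hard-core bosonic ring ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons on two rings of $L$ sites, pierced by opposite fluxes and coupled by a weak rung tunneling $K$. The ground state has been proposed to consist of two Fermi seas. For every rational filling and all but finitely many fluxes, we prove that its fidelity with such states is $e^{-\chi K^2L}$, up to an error that vanishes as a power of $1/L$ uniformly in small $K$. The constant $\chi>0$ is given by correlation functions of a single XX chain. The two-Fermi-sea state is therefore accurate if and only if $K\ll L^{-1/2}$. A local dressing restores fidelity one beyond this threshold. In the thermodynamic limit, we obtain the energy to second order in $K$ and show that current and density correlations stay within $O(K)$ of those of the two seas.

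## I. Introduction

Bosonic ladders in a magnetic flux display Meissner and vortex phases, and two coupled rings realize them without boundaries. At weak interactions and low filling, the vortex ground state can be fragmented between the two minima of the dispersion [1]. Victorin, Haug, Kwek, Amico and Minguzzi [2] proposed that strong repulsion turns it into two Fermi seas. By exact diagonalization of six bosons on $2\times12$ sites, they found a fidelity close to one at weak rung tunneling. How weak the tunneling must be on larger rings was left open.

Bosonization and DMRG describe the vortex phase as a two-component Luttinger liquid [3,4], with additional instabilities at commensurate fluxes [5,6]. Piraud et al. [4] obtained an energy shift of order $K^2$ within the sine-Gordon approximation. Fidelities that are Gaussian in the coupling are known for solvable chains [7] and are expected from scaling arguments [8].

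To our knowledge, none of this has been proved for the ladder. The level spacing is of order $1/L$ and the perturbation has norm $|K|L$, so ordinary perturbation theory is controlled only for $|K|\ll L^{-2}$. Moreover, rung tunneling carries Jordan–Wigner strings, whereas constructive renormalization [9] treats perturbations that are local in the fermions.

Here we determine the fidelity for all $|K|\le K_0$, with $K_0$ independent of $L$. We use the frequency filtering and local dressing developed for gapped systems [10,11]. The role of the gap is played by a momentum selection rule, in the spirit of Ref. [12]. The main new step converts this global rule into an operator inequality that holds at extensive energies.

The paper is organized as follows. Section II defines the model and states the estimates we need. Section III contains the two theorems and their proofs, and Sec. IV discusses their scope. The Appendices prove the estimates.

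## II. Model system and methods

We take the Hamiltonian of Ref. [2] with $U=\infty$ and $J=1$:
$$H=H_0-KV,\qquad V=\sum_x v_x,\qquad v_x=a_x^\dagger b_x+b_x^\dagger a_x,$$
$$H_0=-\sum_{x\in\mathbb Z_L}\big(e^{i\alpha}a_x^\dagger a_{x+1}+e^{-i\alpha}b_x^\dagger b_{x+1}+\text{h.c.}\big).$$
Here $\alpha=2\pi\phi$, and the flux per plaquette is $\Phi=2\alpha$. For the particle number $N=N_A+N_B$ and the filling $\nu$ we assume
$$\nu=p/q\in(0,1),\qquad |N-2\nu L|\le2,\qquad q\Phi\notin2\pi\mathbb Z. \tag{1}$$
This excludes $q$ values of $\Phi$ modulo $2\pi$, among them $\Phi=0$.

Throughout, $L$ is large. Positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $\nu$ and $\phi$ unless stated otherwise.

### A. Fermionization approach

We apply a Jordan–Wigner transformation to each ring separately. Ring $\ell\in\{A,B\}$ becomes a system of free fermions with momenta $k\in\frac{2\pi}{L}\big(\mathbb Z+\frac{N_\ell+1}{2}\big)$ and energies
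$$\xi_\ell(k)=-2\cos(k-\alpha_\ell)-\mu,$$
where $\alpha_B=-\alpha_A=\alpha$, $\mu=-2\cos k_F$ and $k_F=\pi\nu$. The boundary conditions depend on the parities of $N_A$ and $N_B$, which we denote jointly by $\sigma$. The eigenstates of $H_0$ with definite occupied momenta are called Slater states.

A **two-Fermi-sea state** is a Slater state whose occupied momenta on each ring are consecutive, with end points within $L^{-2/3}$ of $\alpha_\ell\pm k_F$. Let $\Pi$ project onto the span of these states at the given $N$. The fidelity of a normalized ground state $\psi$ is
$$F=\|\Pi\psi\|^2 .$$
The projector accommodates degeneracies and changes of winding number. The Ansatz of Ref. [2] is written with lower-band orbitals, which become plane waves on a single ring as $K\to0$. We use these limiting orbitals, for which the bosonic state is unambiguous.

Define quasiparticles by $\gamma_k=c_k$ if $\xi\ge0$ and $\gamma_k=c_k^\dagger$ otherwise. Put $\mathcal N=\sum\gamma_k^\dagger\gamma_k$ and $G_0=\sum|\xi|\gamma_k^\dagger\gamma_k$, summing over both rings.

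The difference $H_0-\mu N-G_0$ is a Riemann sum of $\min(\xi,0)$, a periodic function whose derivative has bounded variation. It therefore equals $Le_0+O(1/L)$, with $e_0$ independent of $\sigma$. For a suitable $C_1$, the excitation energy $G=H_0-\mu N-Le_0+C_1/L$ satisfies
$$G_0+1/L\le G\le G_0+C/L,\qquad \mathcal N^2\lesssim LG. \tag{2}$$
The last bound holds because only $O(1+L\eta)$ modes have $|\xi|\le\eta$.

Let $P_E$ project onto $G\le E$, for all particle numbers. Two-Fermi-sea states have $G\lesssim L^{-1/3}$. We fix a Slater ground state $\Theta_0$ of $H_0$ with $N$ particles; it has $G\lesssim1/L$. Expectation values in the two seas of the infinite ladder are written $\langle\cdot\rangle_0$.

**Lemma 1.** *There is $\Delta>0$ with the following property. If two Slater states have $G\le2\Delta$, equal $N$, and values of $N_A$ differing by one, then their total momenta differ by more than $\Delta$ modulo $2\pi$.*

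*Proof.* For a set $X$ of $n$ occupied momenta on ring $\ell$, put $z(X)=\prod_{k\in X}e^{iq(k-\alpha_\ell)}$. Let $\alpha_\ell+\beta_\ell$ be a point of $\frac{2\pi}L\mathbb Z$ nearest to $\alpha_\ell$, and let $X_0$ consist of $n$ consecutive momenta centered there. Then
$$z(X_0)=e^{iqn\beta_\ell}=e^{iq\nu L\beta_\ell}+O(|n-\nu L|/L).$$
Since $e^{\pm iqk_F}=(-1)^p$, we have $|(-1)^pe^{iq(k-\alpha_\ell)}-1|\lesssim|\xi_\ell(k)|$. As $|X|=|X_0|$, it follows that $|z(X)-z(X_0)|\lesssim G_0(X)+G_0(X_0)$.

Now $|n-\nu L|\le\mathcal N+C$ and $G_0(X_0)\lesssim(1+|n-\nu L|)^2/L$. By (2), all these errors are $O(G)$. Multiplying over the two rings gives
$$e^{iq(k_{\rm tot}+\alpha N_A-\alpha N_B)}=z_L+O(G),$$
where the phase $z_L$ does not depend on the state. Moving one particle from $B$ to $A$ with momentum transfer $k$ multiplies the left side by $e^{iq(\Phi+k)}$. By (1), this factor stays away from $1$ for small $k$. ∎

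### B. Local dressing

The bosonic operators below all conserve $N$. An operator has *charge* $j$ if it changes $N_A$ by $j$. It is *even* or *odd* if all its charges are.

An *extensive* operator is a sum $W=\sum_x\sum_{r\ge1}w_{r,x}$, where $w_{r,x}$ is the translate by $x$ of an operator $w_r$ supported within distance $r$ of rung $0$. We set
$$|W|_n=\inf\sum_r r^n\|w_r\|,\qquad \overline W=\langle\Theta_0|W|\Theta_0\rangle ,$$
with the infimum over such decompositions. We call $W$ *tame* if each $|W|_n$ is bounded uniformly in $L$.

Let $\tau_tW=e^{itH_0}We^{-itH_0}$. Counting overlapping supports, and using the Lieb–Robinson bound [13], one has
$$\|W\|\le L|W|_0,\qquad |[W,W']|_n\le C_n|W|_{n+1}|W'|_{n+1},\qquad |\tau_tW|_n\le C_n(1+|t|)^n|W|_{n+1}.$$

Fix a smooth even cutoff $\vartheta$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. The *frequency* $\omega$ of a matrix element is the increase of $H_0$ that it produces. We define $W^\delta$ and $I_\delta W$ by multiplying the matrix elements of $W$ by $\vartheta(\omega/\delta)$ and by $(1-\vartheta(\omega/\delta))/\omega$, respectively. The parts of $I_\delta W$ with $\pm\omega>0$ are $I^\pm_\delta W$. Thus
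$$[H_0,I_\delta W]=W-W^\delta ,$$
and $I_\delta W$ is anti-Hermitian if $W$ is Hermitian.

These multipliers are square integrable together with all their derivatives. The filtered operators are therefore integrals of $\tau_tW$ against integrable, rapidly decaying kernels. For $\delta\le1$, their seminorms $|\cdot|_n$ are at most $C_n\delta^{-n-1}|W|_{n+1}$. The kernel of $W^\delta$ has an $L^1$ norm independent of $\delta$.

Our dressing generator is the tame operator
$$S=I_\Delta V .$$
Lemma 1 gives $V^\Delta P_\Delta=0$ and $S\Theta_0=(H_0-\mathcal E_0)^{-1}V\Theta_0$, where $\mathcal E_0$ is the energy of $\Theta_0$. Taylor's formula yields, in operator norm,
$$e^{-KS}He^{KS}=H_0-KV^\Delta+K^2W_2+O(|K|^3L),\qquad W_2=-\tfrac12[V+V^\Delta,S]. \tag{3}$$

### C. Bounds in terms of the excitation energy

The following two lemmas are proved in Appendices A–C. In both, $W$ is extensive and Hermitian.

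**Lemma 2 (even operators).**

*(a) If $A$ is even and supported within distance $R$ of rung $0$, then in every normalized state*
$$\Big|\frac1L\sum_x\langle A_x\rangle-\langle A\rangle_0\Big|\lesssim R^3\|A\|\,\big(\langle G\rangle/L\big)^{1/3}.$$
*For even $W$, $|\langle W\rangle-\overline W|\lesssim|W|_3\,L^{2/3}\langle G\rangle^{1/3}$.*

*(b) For even $W$ and a fixed $n_0$, $\|(W-\overline W)P_{\Delta/4}\|\lesssim|W|_{n_0}L^{2/3}$. Also $\|VP_{\Delta/4}\|\lesssim\sqrt L$.*

*(c) Let $W$ be even and tame, and let $\delta=L^{-\beta}$ with $0<\beta<\frac12$ fixed. There is a Hermitian $D$, diagonal in the Slater states, such that*
$$\pm(W^\delta-\overline W-D)\lesssim L\big[\delta\log L+(L\delta^2)^{-1/3}\big]G .$$
*It satisfies $|D|\lesssim\sqrt{LG}$ and changes by $O(1/L)$ when one fermion moves to an adjacent momentum. The constants may depend on $\beta$ and on the seminorms of $W$.*

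**Lemma 3 (odd operators).**

*(a) For $1\le R\le c\sqrt L$ and every $n$, $\ \pm V^\Delta\le CR^3G+C_nLR^{-n}$.*

*(b) If $W$ has only the charges $\pm1,\pm3$, and $1/L\le\delta\le\Delta$, then*
$$\pm W^\delta\lesssim|W|_2\big[L^{3/2}\delta^{1/4}\log L+L/\delta\big]G .$$

## III. Results

Two constants enter the results. Let $g_+(x,t)=\langle a_x(t)a_0^\dagger\rangle$ and $g_-(x,t)=\langle a_x^\dagger(t)a_0\rangle$ be the ground-state correlators of one infinite chain at filling $\nu$ without flux. Appendix D shows that there is a unique finite positive measure $m\neq0$ on $[\Delta,\infty)$ with
$$\int\sin(\omega t)\,m(d\omega)=-2\sum_{x\in\mathbb Z}\cos(\Phi x)\,\mathrm{Im}\big[g_+(x,t)g_-(x,t)\big]. \tag{4}$$
We set
$$e_2=\int\frac{m(d\omega)}{\omega}>0,\qquad \chi=\int\frac{m(d\omega)}{\omega^2}>0 .$$
Appendix D also shows that
$$\overline{W_2}=-e_2L+O(1),\qquad \|S\Theta_0\|^2=\chi L+O(1). \tag{5}$$

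### A. Fidelity with respect to the two Fermi seas

**Theorem 1.** *Assume (1). There are $K_0,\theta>0$ such that the following holds for all large $L$, all $|K|\le K_0$ and every normalized ground state $\psi$.*

*(a) The fidelity obeys*
$$\boxed{\;\big|F-e^{-\chi K^2L}\big|\le CL^{-\theta}.\;}$$

*(b) If $K^2L\le L^\theta$, there is $\Theta\in\operatorname{Ran}\Pi$ with $\|\psi-e^{KS}\Theta\|\le CL^{-\theta}$.*

*(c) Suppose that $\Theta_0$ is nondegenerate, with a gap of at least $\kappa/L$. If $K^2L\le s_0(\kappa)$, then $\Theta$ can be taken proportional to $\Theta_0$, and (a) holds for $|\langle\Theta_0|\psi\rangle|^2$. Here $s_0(\kappa)>0$, and $C$ may depend on $\kappa$.*

The hypothesis of (c) holds when $\phi L$ and $\nu L$ are integers and $N=2\nu L$. Indeed, the lowest energy of a ring with $n$ particles is then $-2\sin(\pi n/L)/\sin(\pi/L)$, which is strictly convex in $n$.

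*Proof.* Write $s=K^2L$, and let $\mathcal E$ be the ground-state energy of $H$. The exponent $\theta$ is fixed in Step 2.

**Step 1: the case $s\ge L^\theta$.** By (3) and (5), the trial state $e^{KS}\Theta_0$ gives $\mathcal E\le\mathcal E_0-e_2s/2$ if $K_0$ is small. The eigenvalue equation implies $(H_0-\mathcal E)\Pi\psi=K\Pi V\psi$. Since $\Pi\le P_{\Delta/4}$, Lemma 2(b) gives
$$F\lesssim K^2L/s^2=1/s .$$
This proves (a) in this range. From now on $s\le L^\theta$.

**Step 2: reduction to a diagonal Hamiltonian.** Let $\delta=L^{-\beta}$ and $S_2=-I_\delta W_2$. Conjugate $H$ by $e^{KS}e^{K^2S_2}$, and call $W_3$ the resulting coefficient of $K^3$. It has charges $\pm1,\pm3$, and $|W_3|_2\lesssim\delta^{-a}$ for some $a\ge1$ independent of $\beta$. Put
$$\delta'=\delta^{4a+4},\qquad S_3=-I_{\delta'}W_3,\qquad \mathcal U=e^{KS}e^{K^2S_2}e^{K^3S_3}.$$
Taylor's formula gives
$$\mathcal U^\dagger H\mathcal U=H_0-KV^\Delta+K^2W_2^\delta+K^3W_3^{\delta'}+K^4W_4+O(M|K|^5L),$$
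with $W_4$ even.

The remainder involves finitely many nested commutators. We may therefore take $M=\delta^{-b}$, with $b\ge1$ independent of $\beta$. We enlarge $b$ so that $|S_2|_{n_0}$, $|S_3|_0$, $|W_4|_3$ and $|W_3|_2/\delta'$ are all $O(M)$. Now fix
$$\beta=\frac1{10b},\qquad\theta=\frac\beta{10},$$
so that $M=L^{1/10}$ and $\delta\ge L^{-1/10}$.

Let $D$ be given by Lemma 2(c) for $W_2$. Using $G\ge1/L$, each term below is bounded, as a quadratic form, by $CG$ times the stated factor.

| Term | Estimate used | Factor |
|---|---|---|
| $KV^\Delta$ | Lemma 3(a), $R=\lfloor L^{1/12}\rfloor$ | $s^{1/2}L^{-1/4}$ |
| $K^2(W_2^\delta-\overline{W_2}-D)$ | Lemma 2(c) | $s\,[\delta\log L+(L\delta^2)^{-1/3}]$ |
| $K^3W_3^{\delta'}$ | Lemma 3(b) | $s^{3/2}[\delta\log L+ML^{-1/2}]$ |
| $K^4(W_4-\overline{W_4})$ | Lemma 2(a) | $s^2ML^{-2/3}$ |
| Remainder | Operator norm | $s^{5/2}ML^{-1/2}$ |

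With $Z=G+K^2D$, we conclude that on the $N$-particle space
$$\pm\big(\mathcal U^\dagger H\mathcal U-\text{const}-Z\big)\le uG,\qquad u=C(1+s)^3\delta\log L\ll1. \tag{6}$$

**Step 3: the low-lying states of $Z$.** Let $Z_*$ be the minimum of $Z$. We have $K^2|D|\le G/2+Cs^2/L$ and $Z_*\le Z(\Theta_0)\lesssim(1+s)/L$. Hence
$$G\le2(Z-Z_*)+C(1+s)^2/L. \tag{7}$$
We claim that
$$Z-Z_*\ge\frac cL(1-\Pi). \tag{8}$$

Consider a Slater state that is not a two-Fermi-sea state, and let $c_1$ be small. If the state has $G\ge c_1L^{-1/3}$, then (7) gives the claim.

Otherwise all its quasiparticles lie close to the Fermi points. Its occupied sets cannot both be intervals, because an end point displaced by more than $L^{-2/3}$ costs $G\gtrsim L^{-1/3}$. So near some Fermi point there is an occupied momentum whose inner neighbor is empty. Moving that fermion inward lowers $G$ by at least $c/L$ and changes $K^2D$ by $O(K^2/L)$. This proves (8).

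Let $\psi'=\mathcal U^\dagger\psi$. We compare its energy with that of a minimizer of $Z$. By (6) and (7),
$$\langle Z-Z_*\rangle_{\psi'}\lesssim u(1+s)^2/L .$$
Then (8) and $s\le\delta^{-1/10}$ give
$$\|(1-\Pi)\psi'\|^2\lesssim(1+s)^5\delta\log L\lesssim L^{-2\theta}.$$

The operator $S_2$ has no diagonal matrix elements, so Lemma 2(b), applied to $iS_2$, gives $K^2\|S_2\Pi\|\lesssim sML^{-1/3}$. Also $|K|^3\|S_3\|\lesssim s^{3/2}ML^{-1/2}$. Thus $\mathcal U\Pi=e^{KS}\Pi+O(L^{-\theta})$, and (b) follows with $\Theta=\Pi\psi'$.

Under the hypothesis of (c), any other Slater state has $L[G-G(\Theta_0)]=y\ge\kappa$. It therefore satisfies
$$L[Z-Z(\Theta_0)]\ge y-Cs\sqrt{1+y}\ge\kappa/2$$
for small $s$. So (8) holds with $|\Theta_0\rangle\langle\Theta_0|$ in place of $\Pi$, and $\Theta$ may be taken proportional to $\Theta_0$.

**Step 4: the overlap.** This step is a central limit argument of the kind used for fluctuation operators [14]. Write $S=B^\dagger-B$ with $B^\dagger=I_\Delta^+V$. Since $B$ lowers $G$ by at least $\Delta/2$, we have $B\Pi=0$. Hence $\mathcal M(t)=\Pi e^{tS}\Pi$ obeys
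$$\mathcal M'(t)=-\Pi Be^{tS}\Pi=-\Pi e^{tS}\big(t[B,B^\dagger]+O(t^2L)\big)\Pi .$$
The operator $[B,B^\dagger]$ is even and tame, and its mean in $\Theta_0$ is $\|S\Theta_0\|^2$. Lemma 2(b) and (5) give
$$\mathcal M'(t)=-t\chi L\,\mathcal M(t)+O(|t|L^{2/3}+t^2L).$$
Integrating,
$$\Pi e^{KS}\Pi=e^{-\chi s/2}\,\Pi+O(sL^{-1/3}+s^{3/2}L^{-1/2}).$$
Together with (b), this proves (a) and completes (c). ∎

### B. Energy, currents and correlations

At fixed $K\ne0$ the fidelity vanishes as $L\to\infty$. The two seas nevertheless remain accurate locally.

**Theorem 2.** *Assume (1). For all large $L$ and $|K|\le K_0$,*
$$\frac{\mathcal E-\mathcal E_0}{L}=-e_2K^2+O(|K|^3+L^{-2}).$$
*For every even local observable $A$ and every normalized ground state,*
$$\Big|\frac1L\sum_x\langle A_x\rangle_\psi-\langle A\rangle_0\Big|\le C_A\big(|K|+L^{-2/3}\big).$$

*Proof.* The trial state $e^{KS}\Theta_0$ gives the upper bound on $\mathcal E$. The $O(1)$ term in (5) is harmless because $K^2/L\le|K|^3+L^{-2}$.

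For the lower bound, let $\varepsilon=\langle G\rangle/L$ in the state $e^{-KS}\psi$. In (3), apply Lemma 2(a) to $W_2$. Apply Lemma 3(a) to $V^\Delta$, with $n=12$ and $R=\lfloor\min(|K|^{-1/4},L^{1/4})\rfloor$. This gives
$$\frac{\mathcal E-\mathcal E_0}{L}+e_2K^2\ \ge\ (1-C|K|^{1/4})\varepsilon-CK^2\varepsilon^{1/3}-C(|K|^3+L^{-2}).$$
By Young's inequality, the right side is at least $\varepsilon/2-C(|K|^3+L^{-2})$ when $K_0$ is small.

This proves the energy formula and shows that $\varepsilon\lesssim|K|^3+L^{-2}$. The second claim follows from Lemma 2(a) and $\|e^{-KS}Ae^{KS}-A\|\le|K|\,\|[S,A]\|\le C_A|K|$. ∎

The theorem covers the leg currents and the correlation functions examined in Ref. [2]. Fix $x\neq0$ and average over translations. Up to errors $O_x(|K|+L^{-2/3})$, the connected density correlation along a ring and the rung-current correlation are
$$\Delta n_x=-\frac{\sin^2(\pi\nu x)}{\pi^2x^2},\qquad K^{-2}\langle j_0^\perp j_x^\perp\rangle=2\cos(\Phi x)\,g_-(x,0)^2 ,$$
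where $j_x^\perp=-iK(a_x^\dagger b_x-\text{h.c.})$. These are the Friedel oscillations and the vortex pattern, now established in the thermodynamic limit.

## IV. Summary and concluding remarks

The two-Fermi-sea picture of Ref. [2] is accurate as a wave function exactly when $K^2L\ll1$, and its fidelity crosses over as $e^{-\chi K^2L}$. The threshold $K\sim L^{-1/2}$ lies far above the level spacing. The dressed state $e^{KS}\Theta$ remains accurate up to $K^2L=L^\theta$. Even local observables are described to order $K$ on arbitrarily long rings.

The proof requires hard-core bosons and condition (1). At the filling $\nu=1/4$ used in Ref. [2], it covers $\phi=1/6$ but not the commensurate value $\phi=1/4$. We have not optimized $K_0$ or $\theta$. We make no claim about the longest-distance correlations at fixed $K$, or about macroscopic eigenvalues of the one-body density matrix. Finite repulsion and commensurate fluxes remain open.

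## Appendix A: Wick expansion and local vacuum

Even operators preserve $\sigma$. We fix $\sigma$ and work in the full fermionic Fock space with the corresponding boundary conditions. The physical states are those with parities $\sigma$.

**Wick expansion.** Let $A$ be even and supported within distance $R\le c\sqrt L$ of a rung. It is a polynomial, of the same norm, in $4(2R+1)$ Majorana operators $\lambda_y=\Gamma_y+\Gamma_y^\dagger$. Each $\Gamma_y$ is a combination of the $\gamma_k$ of one ring, with coefficients of modulus $L^{-1/2}$. For $\eta\ge1/L$, its part with $|\xi|\le\eta$ has norm $O(\sqrt\eta)$.

Normal ordering with respect to the $\gamma$ vacuum, whose expectation we write $\langle\cdot\rangle_\sigma$, gives
$$A=\sum_{|Y|\text{ even}}A_Y:\!\prod_{y\in Y}\lambda_y\!:\,,\qquad |A_Y|\le\|A\|. \tag{A1}$$
Indeed, $A_Y=\pm\langle\prod_{y\in Y}\partial_y\,A\rangle_\sigma$, where $\partial_y$ is half the graded commutator with $\lambda_y$ and does not increase norms. There are at most $(CR)^n/n!$ sets $Y$ of size $n$.

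On the support of $A$, the covariances of the $\gamma$ vacuum and of $\Theta_0$ differ from those of $\langle\cdot\rangle_0$ by $O(R/L)$ per entry. Interpolate the covariance linearly. The derivative of $\langle A\rangle$ is the sum of these differences multiplied by $\pm\langle\partial_y\partial_{y'}A\rangle$. Hence
$$|\langle A\rangle_\sigma-\langle A\rangle_0|+|\langle A\rangle_{\Theta_0}-\langle A\rangle_0|\lesssim R^3\|A\|/L. \tag{A2}$$

**Local vacuum.** Let $\eta\le\eta_0$, a small constant. Cut each Brillouin zone at $\xi=0,\pm\eta$. This gives four *low* arcs with $|\xi|\le\eta$, and two *high* arcs whose lengths stay away from $0$ and $2\pi$.

On each arc, take the quasiparticle modes whose wave functions are restrictions of trigonometric polynomials of degree at most $R$. They span a low space and a high space, which together contain every $\Gamma_y$ of the window centered at $0$. Let $Q_0$ project onto the vacuum of the high space, and let $Q_x$ be its translates. We prove three properties.

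*(i) $\sum_x(1-Q_x)\lesssim R^2G/\eta$.*

Videnskii's inequality [15] states that a trigonometric polynomial $t$ of degree at most $R$ obeys $\max|t'|\le CR^2\max|t|$ on an arc. The constant is uniform for arc lengths in compact subsets of $(0,2\pi)$. On a high arc, $|t|$ therefore exceeds half its maximum at $\gtrsim L/R^2$ allowed momenta. So the one-particle projector $\pi_0$ onto the high space has $\pi_0(k,k)\lesssim R^2/L$.

Now $1-Q_x$ is at most the number of quasiparticles in the translated high space. Summing over $x$ removes the off-diagonal entries of $\pi_0$. The sum is thus at most $CR^2\sum_{|\xi|>\eta}\gamma_k^\dagger\gamma_k$, which proves (i).

*(ii) For $\eta\ge1/L$, $\ \|Q_x(A_x-\langle A\rangle_0)Q_x\|\lesssim R^3\eta\|A\|$.*

Between the projectors, only the low parts of the fields in (A1) survive. The terms with $|Y|\ge2$ therefore sum to $O(R^2\eta\|A\|)$ if $R^2\eta\le1$, and (A2) finishes the proof. If $R^2\eta>1$, the bound is trivial.

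*(iii) If $A\ge0$ has charge zero and $\eta=\Delta/[40(2R+1)]$, then $\|Q_xA_xQ_x\|\le\|AP_\Delta\|$.*

We may assume $\Delta\le\eta_0$. The operator $Q_0AQ_0$ is $Q_0$ times a positive operator on the Fock space of the low space. Take a top eigenvector of the latter with definite parities, and leave all other modes empty. The low space has dimension at most $8(2R+1)$, so this vector has $G_0\le\Delta/5$.

If a ring has the wrong parity, add one quasiparticle with $|\xi|\le\Delta/4$ in a mode orthogonal to both spaces. Such a mode exists because $L\gg R$, and it does not affect $\langle A\rangle$. The resulting vector is physical and lies in $\operatorname{Ran}P_\Delta$. This proves (iii).

**Joining energy ranges.** Suppose that $Y$ has only frequencies $|\omega|<\delta$. If $\pm Y\le uG$ on both $\operatorname{Ran}P_{2\delta}$ and $\operatorname{Ran}(1-P_\delta)$, then
$$\pm Y\le3uG. \tag{A3}$$
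To see this, split a vector into parts $1,2,3$ at $G=\delta$ and $G=2\delta$. Then $\langle Y\rangle=\langle Y\rangle_{1+2}+\langle Y\rangle_{2+3}-\langle Y\rangle_2$.

## Appendix B: Proof of Lemma 2

**(a)** Let $\varepsilon=\langle G\rangle/L\ge L^{-2}$. The bound is trivial if $\varepsilon>\eta_0^3$ or $R>c\sqrt L$. Otherwise insert $Q_x+(1-Q_x)$ on both sides of $A_x-\langle A\rangle_0$. By (i) and (ii), the average is at most
$$C\|A\|\big(R^3\eta+R\sqrt{\varepsilon/\eta}\big).$$
Choose $\eta=\varepsilon^{1/3}$. For $W$, apply this to each $w_r$, both in the given state and in $\Theta_0$.

**(b)** Write $W=W^\Delta+W_++W_+^\dagger$ with $W_+=[H_0,I^+_\Delta W]$, and let $P=P_{\Delta/4}$. Since $W_+^\dagger P=0$,
$$\|W_+P\|^2\le\|[W_+^\dagger,W_+]\|\lesssim|W|_{n_0}^2L .$$
Moreover $W^\Delta-\overline W$ maps $\operatorname{Ran}P$ into $\operatorname{Ran}P_{2\Delta}$. By (a), its compression to that space has norm $O(|W|_3L^{2/3})$. For $V$ the same splitting applies, and $V^\Delta P=0$.

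**(c)** Discard the terms $w_r$ with $r>\delta^{-1/2}$. By tameness, their total norm is $O(\delta)$, which is allowed because $LG\ge1$. Expand the other terms by (A1).

The quadratic parts conserve $N$ and are even on each ring. After summation over translates, the constant and quadratic parts therefore equal $\overline W+D$, with
$$D=d_\sigma+\sum_{\ell,k}f_{\sigma\ell}(k):\!c^\dagger_{\ell k}c_{\ell k}\!:\,.$$
By (A1) and (A2), $d_\sigma$, $f_{\sigma\ell}$ and $f'_{\sigma\ell}$ are $O(1)$. With (2), this gives the stated properties of $D$. The filter leaves $D$ unchanged.

It remains to bound the terms of degree $n\ge4$. Split each $\Gamma$ into dyadic shells $\Gamma^i$, with upper energies $\eta_i=2^i/L$. Then
$$\Gamma\Gamma'=\sum_i\big(\Gamma^{\le i}\Gamma'^{\,i}-\Gamma'^{\,<i}\Gamma^i\big).$$
The left factors have norm $O(\sqrt{\eta_i})$. For a normalized $\varphi$, the translation average of $\|\Gamma^i\varphi\|^2$ is $O(\langle G\rangle/L\eta_i)$. The translation average of $\|\Gamma\Gamma'\varphi\|$ is thus $O\big(\log L\,\sqrt{\langle G\rangle/L}\big)$.

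Now let $\varphi\in\operatorname{Ran}P_{2\delta}$. Only modes with $|\xi|\le2\delta$ contribute, so each field has norm $O(\sqrt\delta)$. Every normal-ordered monomial of degree $n\ge4$ contains two annihilators or two creators, to which the preceding estimate applies. Since
$$\sum_{n\ge4}\frac{(Cr)^n\delta^{(n-2)/2}}{n!}\lesssim r^4\delta ,$$
the total expectation is at most
$$C|W|_4\,\delta\log L\,\sqrt{L\langle G\rangle}\ \lesssim\ L\,\delta\log L\,\langle G\rangle .$$
This bound survives filtering because $\tau_t$ preserves $G$.

On $\operatorname{Ran}(1-P_\delta)$, part (a) and the bound on $D$ give $\pm(W^\delta-\overline W-D)\lesssim L^{2/3}\delta^{-2/3}G$. Equation (A3) joins the two ranges. ∎

## Appendix C: Proof of Lemma 3

**(a)** Let $h(x)=L^{-1}\sum_k\vartheta(k/\Delta)e^{ikx}$, summed over $k\in\frac{2\pi}L\mathbb Z\cap(-\pi,\pi]$. This function decays rapidly and has sum one. Put
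$$y=\sum_xh(x)\,(a_x^\dagger b_x)^\Delta ,\qquad\text{so that}\qquad V^\Delta=\sum_x(y_x+y_x^\dagger).$$
The operator $y$ has charge one and transfers less than $\Delta$ of both energy and momentum. Lemma 1 gives $yP_\Delta=y^\dagger P_\Delta=0$.

By the Lieb–Robinson bound, $y=z+O_n(R^{-n})$, where $z$ has charge one and is supported within distance $R$. Set
$$A=(z^\dagger z)^{1/2}+(zz^\dagger)^{1/2}.$$
Then $\pm(z+z^\dagger)\le A$ and $\|AP_\Delta\|\le C_nR^{-n}$. The operator $A$ is local and has charge zero, so it carries no Jordan–Wigner string. By positivity and (iii),
$$A_x\le2Q_xA_xQ_x+2\|A\|(1-Q_x)\le C_nR^{-n}+C(1-Q_x).$$
Summing over $x$ and using (i) with $\eta=\Delta/[40(2R+1)]$ proves (a).

**(b)** We first show that an operator $A$ of charge $\pm3$, supported within distance $R$ of rung $0$, satisfies
$$\|P_EAP_E\|\lesssim R^2E^{3/4}\|A\|\qquad(E\ge1/L). \tag{C1}$$
The argument is a moment version of the McBryan–Spencer method [16]. We may assume that $R^2E^{3/4}$ is small. With $C_2$ large, put $j_1=\lceil C_2EL\rceil$ and $j_2=\lfloor LE^{1/4}/R^2\rfloor$, and define
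$$f(x)=\sum_{j_1<j\le j_2}\frac{\cos(2\pi jx/L)}j,\qquad \Lambda=f(0),\qquad N_f=\sum_xf(x)a_x^\dagger a_x .$$
Then $e^{-\Lambda}\asymp R^2E^{3/4}$ and $\sum_{|x|\le R}|f(x)-\Lambda|\lesssim E^{1/4}$.

On operators with the support and charge of $A$, the map $\operatorname{ad}_{N_f}=[N_f,\cdot\,]$ thus equals $\pm3\Lambda$ plus a map of norm at most one. Taking $n=\lfloor9\Lambda/4\rfloor$, we can write
$$A=\operatorname{ad}_{N_f}^n(A'),\qquad \|A'\|\le(3\Lambda-1)^{-n}\|A\| .$$

Let $\varphi\in\operatorname{Ran}P_E$ be normalized. Its quasiparticles lie within $CE$ of the Fermi points, and each application of $N_f$ widens this range by at most $2\pi E^{1/4}$. Since $nE^{1/4}$ is small, $2n$ applications leave the modes near the band bottom filled and those near the band top empty.

On such states, the density mode $\rho_j=\sum_kc^\dagger_{k+2\pi j/L}c_k$ splits into commuting right- and left-moving parts. These obey exactly [17]
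$$[\rho^{\rm R}_{-j},\rho^{\rm R}_{j'}]=[\rho^{\rm L}_{j},\rho^{\rm L}_{-j'}]=j\,\delta_{jj'} .$$
Hence $N_f=d+d^\dagger$, where
$$d=\sum_{j_1<j\le j_2}\frac{\rho^{\rm R}_{-j}+\rho^{\rm L}_j}{2j},\qquad[d,d^\dagger]=\frac\Lambda2 .$$
Also $d\varphi=0$, because $d$ moves a fermion inward by more than $2\pi C_2E$. The harmonic-oscillator moments give
$$\|N_f^l\varphi\|^2=(2l-1)!!\,(\Lambda/2)^l\le l!\,\Lambda^l\qquad(l\le n).$$
Expanding the $n$-fold commutator, we obtain
$$\|P_EAP_E\|\le\frac{2^n\sqrt{n!\,\Lambda^n}}{(3\Lambda-1)^n}\|A\|\lesssim n^{1/4}e^{-n/2}\|A\|\lesssim e^{-\Lambda}\|A\| .$$
This is (C1).

For $E\le2\Delta$, the parts of $W$ with charge $\pm1$ vanish between the projectors $P_E$, by Lemma 1. Therefore
$$\|P_EW^\delta P_E\|\lesssim|W|_2\,LE^{3/4}.$$
Split a vector of $\operatorname{Ran}P_{2\delta}$ into $O(\log L)$ dyadic shells of $G$, with energies $E_i\ge1/L$. Since
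$$\max(E_i,E_j)^{3/4}\lesssim\delta^{1/4}\sqrt{LE_iE_j},$$
the Cauchy–Schwarz inequality gives the first term of the claimed bound. On $\operatorname{Ran}(1-P_\delta)$, the estimate $\|W^\delta\|\lesssim L|W|_0$ gives the second. Equation (A3) completes the proof. ∎

## Appendix D: The constants $e_2$ and $\chi$

Let $m_L$ be the spectral measure of $H_0-\mathcal E_0$ in the vector $L^{-1/2}V\Theta_0$. By Lemma 1, it is supported in $[\Delta,\infty)$. Its first moment is $\overline{[V,[H_0,V]]}/2L=O(1)$, so the measures $m_L$ are bounded and tight. From the definitions,
$$\overline{W_2}=-L\int\frac{dm_L}{\omega},\qquad\|S\Theta_0\|^2=L\int\frac{dm_L}{\omega^2},$$
$$\mathcal C_L(t):=\sum_x\overline{[\tau_tv_x,v_0]}=-2i\int\sin(\omega t)\,dm_L .$$

The Lieb–Robinson bound and (A2) give $|\mathcal C_L(t)-\mathcal C(t)|\lesssim(1+|t|)^C/L$, where $\mathcal C(t)=\sum_{x\in\mathbb Z}\langle[\tau_tv_x,v_0]\rangle_0$. So $m_L$ converges weakly to a measure $m$ determined by $\mathcal C$. Gauging away the flux on each infinite chain gives $\langle\tau_t(v_x)\,v_0\rangle_0=2\cos(\Phi x)\,g_+g_-$, which yields (4).

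For $j=1,2$, extend $\omega^{-j}$ smoothly from $[\Delta,\infty)$ so that it vanishes below $\Delta/2$. Then $\int\omega^{-j}dm_L$ is the integral of $\mathcal C_L$ against a fixed integrable, rapidly decaying kernel. It therefore converges at rate $1/L$, which proves (5).

Finally, we show that $m\neq0$. On one rung,
$$e^{itv}ae^{-itv}=a\cos t-i\,b\,(1-2a^\dagger a)\sin t .$$
Insert this in $H_0$ and expand its expectation to second order in $t$. With $\zeta=\sin(\pi\nu)/\pi$, the result is
$$\tfrac i2\,\mathcal C'(0)=4\zeta\Big\{1-\big[(1-2\nu)^2-4\zeta^2\big]\cos\Phi\Big\}.$$
The square bracket has modulus less than one, so the right side is positive. Hence $m\ne0$.
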